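\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exms}[thm]{Examples}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\bL}{{\mathbb L}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
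\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\nt}{{\rm nt}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title[Optimal denominators in equivariant cobordism]
{Optimal denominators in the reduction of equivariant cobordism to tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krishna showed that the rational equivariant cobordism of a scheme acted
upon by a connected linear algebraic group $G$ consists of the Weyl group
invariants in the equivariant cobordism for a split maximal torus. We
determine the denominators that this theorem requires. For all large $n$,
the least integer which kills the kernel of restriction to the torus at the
$n$-th stage of the defining inverse system, for all $G$-schemes, is
$\prod_p p^{\lceil n/(p^{m_p}-1)\rceil}$. Here $p$ runs through the torsion
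primes of $G$, and $m_p\in\{2,3\}$ is the least rank of a non-toral abelian
$p$-subgroup. If the Weyl group is non-trivial, the least integer which also
kills the cokernel is the least common multiple of this product and $2$.

We also find the exact rate of growth of the denominators for each
individual $G$-scheme, singular or not, in terms of its stabilizers.
\end{abstract}
\maketitle

\section{Introduction}
We work over a field $k$ of characteristic zero. The algebraic cobordism of
Levine and Morel \cite{LM} was made equivariant by Deshpande \cite{DD} for
smooth schemes, and by Krishna \cite{Krishna} and Heller--Malag\'on-L\'opez
\cite{HML} in general. Suppose that $G$ is a connected linear algebraic
group, and that a Levi subgroup of $G$ has a split maximal torus $T$ with
Weyl group $W$. Krishna proved in \cite[Theorem~8.7]{Krishna} (see also
\cite[Theorem~33]{HML}) that for every $G$-scheme $X$, the restriction
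\begin{equation}\label{eqn:res}
\Omega^G_*(X)\to\left(\Omega^T_*(X)\right)^W
\end{equation}
is bijective with rational coefficients. Both sides are inverse limits, and
the rational coefficients are introduced before passing to the limit. So
each stage of the inverse system is allowed its own denominators. The aim of
this paper is to find out exactly what they are.

For ordinary cohomology and Chow groups, such questions are governed by the
torsion index $t_G$ of Grothendieck \cite{Groth}. It kills the kernel and
the cokernel of $CH^*(BG)\to CH^*(BT)^W$ ({\sl cf.}
\cite[Theorem~1.3]{Totaro}). Holm and Sjamaar \cite{HS} described the
equivariant singular cohomology of any $G$-space in terms of $T$ once $t_G$
is inverted. In cobordism, flag varieties and classifying spaces were
studied after inverting $t_G$ by Calm\`es--Petrov--Zainoulline \cite{CPZ},
Preygel \cite{Preygel} and Kiritchenko--Krishna \cite{KK}. At the primes
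dividing $t_G$ there are computations for particular groups, such as those
of Kono and Yagita \cite{KY} in topology. We are mainly concerned with these
primes.

The $n$-th stage $\Omega^G_*(X;n)$ of the inverse system is obtained by
killing the elements of dimension at least $n$ in the Lazard ring, as we
recall in Section~\ref{section:REC}. The first stage is the equivariant Chow
group. Let
\[
r_{X,n}:\Omega^G_*(X;n)\to\left(\Omega^T_*(X;n)\right)^W
\]
be the restriction map, with integer coefficients. Nothing changes if $G$ is
replaced by its Levi subgroup, so let $G$ be reductive. In
Section~\ref{section:HTI}, we define {\sl higher torsion indices} $t_n(G)$,
with $t_1(G)=t_G$. We show that for every $n$, the least positive integer
which kills $\Ker(r_{X,n})$ for all $X$ is $t_n(G)$.

Our first main result, Theorem~\ref{thm:Main}, computes these integers. For
a prime $p$ dividing $t_G$, put $m_p=2$ if $p$ divides the order of the
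fundamental group of the derived group of $G$, and $m_p=3$ otherwise. We
prove that
\begin{equation}\label{eqn:formula}
t_n(G)=\prod_{p\mid t_G}p^{\lceil n/(p^{m_p}-1)\rceil}
\qquad\text{for all large }n.
\end{equation}
For $E_8$, this is
$2^{\lceil n/7\rceil}3^{\lceil n/26\rceil}5^{\lceil n/124\rceil}$. If
$W\ne1$ and $n$ is large, the least positive integer which kills both the
kernel and the cokernel of $r_{X,n}$ for all $X$ is $\lcm(2,t_n(G))$. The
right side of \eqref{eqn:formula} divides the left side for every $n$.
Equality can fail for small $n$, and our proof does not give an explicit
value of $n$ from which it holds ({\sl cf.} Remark~\ref{remk:small}).

Our second main result, Theorem~\ref{thm:Growth}, concerns one scheme at a
time. A subgroup of $G(\ov k)$ is {\sl toral} if it lies in a torus. Let
$\delta_p(X)$ be the least value of $|A|-|A^p|$, where $A$ runs through the
non-toral finite abelian $p$-subgroups which fix a point of $X(\ov k)$, and
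$A^p$ is the subgroup of $p$-th powers. We show that the exponent of
$\Ker(r_{X,n})$ has $p$-adic valuation
\[
\frac{n}{\delta_p(X)}+O(1).
\]
No smoothness or properness is required of $X$. As consequences, we show
that the smallest subring of $\Q$ over which Krishna's theorem holds is
$\Z[1/2t_G]$ when $W\neq 1$, and we decide for which $X$ the integral map
\eqref{eqn:res} has torsion kernel.

The proofs use several ideas from topology. In Section~\ref{section:NT}, we
pass from $G$ to the diagonal torus of a faithful representation and
stratify by stabilizers, as Quillen did in \cite{Quillen}. The link between
abelian subgroups, transfers and Drinfeld's level structures \cite{Drinfeld}
comes from the work of Hopkins--Kuhn--Ravenel \cite{HKR} and
Greenlees--Strickland \cite{GS} on finite groups; see also \cite{BS}. In
Section~\ref{section:GROWTH}, we use it to bound the denominators from
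above, and we obtain the matching lower bound from quotients of Lubin--Tate
groups. The error term is removed in Section~\ref{section:EXACT}. There we
construct line bundles of order $p$ on the fixed loci of the smallest
non-toral subgroups, and use them to control the conductor of an extension
of Rees rings.

\section{Recollection of equivariant cobordism}\label{section:REC}
In this section, we describe the finite stages of equivariant cobordism and
list the properties that we need. Almost all our arguments take place at
these stages. In particular, we never use a localization sequence for the
inverse limits, which is a delicate matter ({\sl cf.} \cite{KR}).

\medskip
\noindent
{\bf Notations.} Schemes are quasi-projective over $k$. A scheme with a
group action is assumed to have an equivariant immersion into the projective
space of a representation. For normal schemes this is automatic
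\cite{Sumihiro}. The character group of a diagonalizable group $A$ is
$\wh A$, written additively, and $L_\chi$ is the line with character $\chi$.
If $L$ is a line bundle, $L^\times$ is the complement of its zero section.

We grade the Lazard ring $\bL=\oplus_{i\ge0}\bL_i$ by dimension and put
$I_n=\oplus_{i\ge n}\bL_i$. The $d$-series of the universal formal group law
is written $[d](z)=z\cdot\langle d\rangle(z)$. Thus $\langle d\rangle(0)=d$,
and the coefficient of $z^i$ in $\langle d\rangle(z)$ lies in $\bL_i$.

\subsection{The finite stages}
For a scheme $Y$ and $n\ge1$, put
\[
\Omega_*(Y;n)=\Omega_*(Y)/I_n\Omega_*(Y).
\]
By \cite{LM}, one has $\Omega_*(Y;1)=CH_*(Y)$. Let $F_j\Omega_*(Y)$ be the
subgroup of classes which come from closed subschemes of dimension at
most $j$.

\begin{lem}\label{lem:niveau}
One has $\Omega_i(Y;n)=\Omega_i(Y)/F_{i-n}\Omega_i(Y)$.
\end{lem}
\begin{proof}
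By the generalized degree formula \cite[Theorem~4.4.7]{LM}, the $\bL$-module
$\Omega_*(Z)$ is generated in degrees at most $\dim Z$. Conversely,
$\Omega_a(Y)$ is generated by classes of projective morphisms from smooth
schemes of dimension $a$, so it lies in $F_a$. Hence
$F_{i-n}\Omega_i(Y)=\sum_{a\le i-n}\bL_{i-a}\Omega_a(Y)$.
\end{proof}

Let a linear algebraic group $G$ act on $X$. Choose a representation $V$ and
an invariant open subset $U\subset V$ on which $G$ acts freely with
quasi-projective quotient, such that $V-U$ has codimension at least
$j=\dim X-i+n$. Put
\[
\Omega^G_i(X;n)=\Omega_{i+\dim V-\dim G}\left(X\times^GU;n\right).
\]
By Lemma~\ref{lem:niveau} and the localization sequence of \cite{LM},
removing a closed subset of dimension at most $a-n$ does not change
$\Omega_a(-;n)$. So the double fibration argument of
\cite[Proposition~1]{EG} shows that this group is independent of $(V,U)$. By
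the same lemma, it is the group denoted $\Omega^G_i(X)_j$ in
\cite[Section~4]{Krishna}, and it is zero if $j\le0$. Therefore
\[
\Omega^G_i(X)=\varprojlim_n\ \Omega^G_i(X;n).
\]

These groups inherit from \cite{LM} projective push-forwards, l.c.i.\
pull-backs, refined Gysin maps, Chern classes and exterior products, with
the usual compatibilities. For smooth $X$ they form a commutative ring
$\Omega^*_G(X;n)$, graded by codimension, in which $\bL_i$ has degree $-i$.
The formal group law shows that for equivariant line bundles $L$ and $L'$,
\begin{equation}\label{eqn:unit}
c_1(L)-c_1(L')=(\text{unit})\cdot c_1(L\otimes L'^{-1}).
\end{equation}
If $X\to M$ is equivariant and $M$ is smooth, then $\Omega^G_*(X;n)$ is an
$\Omega^*_G(M;n)$-module. The product $a\cap y$ is the pull-back of
$y\times a$ along the graph $X\to X\times M$.

\begin{prop}\label{prop:Basic}
The following hold, up to the evident shifts of degree.
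\begin{enumerate}
\item[(i)] For an invariant closed subscheme $Z\subset X$, the sequence
\[
\Omega^G_*(Z;n)\to\Omega^G_*(X;n)\to\Omega^G_*(X-Z;n)\to0
\]
is exact.
\item[(ii)] The projective bundle formula holds, and pull-back to an
equivariant torsor under a vector bundle is an isomorphism. For an
equivariant line bundle $L$ on $X$, the group $\Omega^G_*(L^\times;n)$ is
the cokernel of $c_1(L)$ on $\Omega^G_*(X;n)$.
\item[(iii)] If $G\times G'$ acts on $X$ and $X\to X/G'$ is a $G'$-torsor,
then $\Omega^{G\times G'}_*(X;n)=\Omega^G_*(X/G';n)$. For a closed subgroup
$K\subset G$, one has $\Omega^G_*(X\times G/K;n)=\Omega^K_*(X;n)$.
\item[(iv)] Let $f:M'\to M$ be an equivariant projective morphism of smooth
schemes, and let $X\to M$ be equivariant. Assume that $f$ is smooth or that
$X\to M$ is flat, and let $f_X:X'\to X$ be the base change of $f$. Then
$f_{X*}(a\cap f_X^*y)=f_*(a)\cap y$ for $a\in\Omega^*_G(M';n)$ and
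$y\in\Omega^G_*(X;n)$.
\end{enumerate}
\end{prop}
\begin{proof}
In a given degree, all the groups are computed with a single pair $(V,U)$.
So (i) and (ii) follow from the results of \cite{LM} and the right exactness
of $-\otimes_{\bL}\bL/I_n$. In (iii), a mixed space for $G\times G'$ is open
in a vector bundle over a mixed space for $G$, with complement of large
codimension, and $(X\times G/K)\times^GU=X\times^KU$. For (iv), the graph
$X\to X\times M$ is transverse to $1\times f$. Its base change
$X'\to X\times M'$ is the graph of $X'\to M'$ followed by $f_X\times1$. Now
apply the base change formula to $y\times a$.
\end{proof}

\subsection{Reduction to the flag variety}
Let $K\subset G$ be the semidirect product of a subgroup $K_0$ and a normal
unipotent subgroup. The central series of the latter writes $G/K_0\to G/K$
as a composite of equivariant torsors under vector bundles. Hence
\begin{equation}\label{eqn:unip}
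\Omega^G_*(X\times G/K;n)\xrightarrow{\cong}\Omega^G_*(X\times G/K_0;n)
\end{equation}
({\sl cf.} \cite[Propositions~8.1 and~8.2]{Krishna}). In particular,
restriction to a Levi subgroup is an isomorphism. {\sl From now on, $G$ is a
connected reductive group with a split maximal torus $T$.} Our results apply
to the groups of the introduction through their Levi subgroups.

Let $B\supset T$ be a Borel subgroup. Put $\sB=G/B$ and $N=\dim\sB$, and let
$\pi:X\times\sB\to X$ be the projection. For $w\in W$, let
$\rho_w:X\times G/T\to X\times\sB$ be induced by $gT\mapsto gwB$. By
\eqref{eqn:unip}, the map $\rho_1^*$ identifies $\Omega^G_*(X\times\sB;n)$
with $\Omega^T_*(X;n)$. Under this identification $r_{X,n}$ becomes $\pi^*$,
and a class $y$ is $W$-invariant exactly when $\rho_w^*y=\rho_1^*y$ for
all $w$.

\section{Higher torsion indices}\label{section:HTI}
In this section, we attach to $G$ a sequence of integers and show that they
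are the optimal bounds for the kernels of the maps $r_{X,n}$.

\begin{defn}
The {\sl $n$-th torsion index} $t_n(G)$ is the least positive integer in the
image of $\pi_*:\Omega^N_G(\sB;n)\to\Omega^0_G(k;n)$.
\end{defn}

For $n=1$, this map sends a polynomial of degree $N$ in the characters of
$T$ to the degree of the associated zero-cycle on $\sB$. So $t_1(G)$ is the
torsion index $t_G$. For any $n$, the image of $\pi_*$ is an ideal which
contains an element $t_G-\varepsilon$ with
$\varepsilon\in I_1\Omega^*_G(k;n)$. Since $\varepsilon^n=0$, it contains
$t_G^n$. Thus $t_n(G)$ exists, and
\begin{equation}\label{eqn:div}
t_n(G)\mid t_G^n,\qquad t_n(G)\mid t_{n+1}(G).
\end{equation}

The next result adapts familiar arguments. The bound for the kernel is
Grothendieck's argument \cite{Groth}, the use of Bott--Samelson varieties
follows \cite{HS}, and the bound $|W|$ comes from the Becker--Gottlieb
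transfer.

\begin{prop}\label{prop:Kill}
For every $G$-scheme $X$, the kernel of $r_{X,n}$ is killed by $t_n(G)$. The
cokernel is killed by $2t_n(G)$ and by $|W|$. The cokernel of the integral
map \eqref{eqn:res} is also killed by $|W|$.
\end{prop}
\begin{proof}
Put $t=t_n(G)$ and choose $a\in\Omega^N_G(\sB;n)$ with $\pi_*a=t$. Then
$\pi_*(a\cap\pi^*x)=tx$ for all $x$, which proves the first assertion.

Let $y\in\Omega^G_*(X\times\sB;n)$ be $W$-invariant. For a simple reflection
$s$ with minimal parabolic subgroup $P_s$, put $O_s=\sB\times_{G/P_s}\sB$.
Denote its projections by $p_1,p_2$ and its diagonal by $\Delta$, and keep
these names after multiplying by $X$. The complement of $\Delta$ is
$G/(B\cap sBs^{-1})$. The class $p_1^*y-p_2^*y$ on $X\times O_s$ pulls back
to $\rho_1^*y-\rho_s^*y=0$ on $X\times G/T$. By \eqref{eqn:unip} it vanishes
off the diagonal, so it lies in the image of $\Delta_*$. The exchange of the
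two factors of $O_s$ fixes this image, and it changes the sign of
$p_1^*y-p_2^*y$. Hence $p_1^*(2y)=p_2^*(2y)$ on $X\times O_s$.

Choose a reduced expression $s_1\cdots s_N$ of the longest element of $W$.
The first and the last projections define a projective birational morphism
\[
\beta:O_{s_1}\times_{\sB}\cdots\times_{\sB}O_{s_N}\to\sB\times\sB
\]
of smooth varieties. By the previous paragraph, $\beta^*$ kills the class
$p_1^*(2y)-p_2^*(2y)$ on $X\times\sB\times\sB$. The element $\beta_*(1)$ is
congruent to $1$ modulo $I_1$, so it is a unit. By
Proposition~\ref{prop:Basic}(iv), the map $\beta^*$ is injective. Thus
$p_1^*(2y)=p_2^*(2y)$ on $X\times\sB\times\sB$, and
\[
\pi^*\pi_*(a\cap2y)=p_{1*}\left(p_2^*a\cap p_2^*(2y)\right)
=p_{1*}\left(p_2^*a\cap p_1^*(2y)\right)=2ty.
\]

Finally, let $c$ be the top equivariant Chern class of the tangent bundle of
$\sB$. A regular element of ${\rm Lie}(T)$ gives a $T$-invariant vector
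field on $\sB$ whose zeros are the points $wB$, and they are simple. So $c$
restricts to $\sum_w[wB]$ in $\Omega^N_T(\sB;n)$. By
Proposition~\ref{prop:Basic}(iv), the restriction of $\pi_*(c\cap y)$ to $T$
is $\sum_w\rho_w^*y=|W|\rho_1^*y$. This construction is compatible with
change of $n$, so it also applies to the inverse limit.
\end{proof}

\begin{prop}\label{prop:Sharp}
{\rm (i)} For every $n$, there is a smooth $G$-scheme $X$ such that
$\Ker(r_{X,n})$ has an element of order $t_n(G)$.

{\rm (ii)} If $W\ne1$, there is a smooth $G$-scheme $X$ such that in
codimension $N+1$, the inverse system of maps $r_{X,n}$ is the constant
system $0\to\Z/2$.
\end{prop}
\begin{proof}
For $t\ge1$, let $\Theta_t=\sO_{\P^1}(t)^\times$ with the trivial action,
and let $\eta=c_1(\sO(1))$. Since $\eta^2=0$, we have $c_1(\sO(t))=t\eta$.
Proposition~\ref{prop:Basic}(ii) gives
\begin{equation}\label{eqn:Moore}
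\Omega^G_*(X\times\Theta_t;n)=\Omega^G_*(X;n)\oplus
\eta\cdot\left(\Omega^G_*(X;n)/t\right),
\end{equation}
and likewise for any other group.

(i) Put $t=t_n(G)$. The formal group law is a polynomial modulo $I_n$, and
it makes the finite set $\Omega^1_T(k;n)/t$ into a group. The map
$\lambda\mapsto c_1(L_\lambda)$ is a homomorphism from $\wh T$ to this
group. So there is a regular dominant weight $\lambda$ such that
$c_1(L_\lambda)$ is divisible by $t$ in $\Omega^1_T(k;n)$.

Let $V$ be the irreducible representation with highest weight $\lambda$, and
let $b\in\P(V)$ be its highest weight line. The orbit of $b$ is a closed
copy of $\sB$ in $\P=\P(V\oplus k)$. It misses the $G$-fixed point
$o=[0:1]$. Put $X_1=\P-\sB$ and $y=[o]\in\Omega^G_0(X_1;n)$.

On the $T$-stable line through $o$ and $b$, we have $[b]=c_1(\sO(1))$ and
$[o]=c_1(\sO(1)\otimes L_\lambda)$. By \eqref{eqn:unit}, the class $[o]-[b]$
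is divisible by $t$ in $\Omega^T_0(\P;n)$. Since $b\notin X_1$, the
restriction of $y$ to $T$ is divisible by $t$. By \eqref{eqn:Moore}, the
class $\eta y$ lies in $\Ker(r_{X,n})$ for $X=X_1\times\Theta_t$.

Suppose that an integer $d$ kills $\eta y$. By \eqref{eqn:Moore} and
localization, $d[o]$ is the sum of a class coming from $\Omega^G_0(\sB;n)$
and an element of $t\,\Omega^G_0(\P;n)$. Push this relation forward to
$\Spec k$. The image of $\pi_*$ is an ideal containing $t$, so it contains
$d$. Hence $t\mid d$.

(ii) Take $X=G\times\Theta_2$. Since $N\ge1$, formula \eqref{eqn:Moore}
gives $\Omega^{N+1}_G(X;n)=\Omega^{N+1}(\Theta_2;n)=0$, while
\[
\Omega^{N+1}_T(X;n)=\Omega^{N+1}(\sB\times\Theta_2;n)=CH_0(\sB)/2=\Z/2.
\]
The action of $W$ on this group is necessarily trivial.
\end{proof}

\section{Non-toral subgroups and torus actions}\label{section:NT}
In this section, we translate the problem into one about actions of a larger
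torus. We then relate the prime ideals in the cobordism ring of its
classifying space to the non-toral subgroups of $G$. A prime $p$ is fixed
until the end of Section~\ref{section:EXACT}.

\subsection{Non-toral subgroups}
A diagonalizable subgroup of $G_{\ov k}$ is toral if and only if it lies in
a Borel subgroup \cite[Theorem~10.6]{Borel}, that is, if and only if it
fixes a point of $\sB(\ov k)$. For a finite abelian $p$-group $A$ of rank
$h$, put
\[
\varphi(A)=|A|-|A^p|=|A|\,(1-p^{-h}).
\]
This number is the same for $A$ and for its dual. We also use it for finite
diagonalizable $p$-groups over $k$.

\begin{defn}
For a $G$-scheme $X$, let $\delta_p(X)$ be the minimum of $\varphi(A)$ over
the non-toral finite abelian $p$-subgroups $A\subset G(\ov k)$ which fix a
point of $X(\ov k)$. If there are none, we put $\delta_p(X)=\infty$ and
$n/\delta_p(X)=0$.
\end{defn}

Let $\wt G\to G$ be the central isogeny from the product of the radical of
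$G$ and the simply connected cover of $G^{\rm der}$. For commuting elements
$a,b\in G(\ov k)$, let $\{a,b\}$ be the commutator of their lifts. It lies
in the kernel $\pi_1(G^{\rm der})$ of the simply connected cover. For
$p\mid t_G$, recall that $m_p=2$ if $p$ divides $|\pi_1(G^{\rm der})|$, and
that $m_p=3$ otherwise.

We use two classical facts. First, the centralizer of a semisimple element
of $\wt G$ is connected \cite[\S2]{Steinberg}. Second, if $p\mid t_G$, then
$G(\ov k)$ contains a non-toral subgroup $(\Z/p)^{m_p}$. Indeed, the primes
dividing $t_G$ are the torsion primes of $G$ \cite{Demazure}, and for these
the assertion is due to Borel \cite{Borel61} and Steinberg
\cite[Theorems~2.27 and~2.28]{Steinberg}.

\begin{lem}\label{lem:comm}
{\rm (i)} Commuting semisimple elements $a,b$ with $\{a,b\}=1$ lie in a
common maximal torus.

{\rm (ii)} Assume that $p\nmid|\pi_1(G^{\rm der})|$ and that $a$ has
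$p$-power order. Then $\{a,b\}=1$ for all $b\in Z_G(a)$, and $Z_G(a)$ is
connected.

{\rm (iii)} If $p\mid t_G$, then $\delta_p(\Spec k)=p^{m_p}-1$. A non-toral
abelian $p$-subgroup attains this minimum exactly when it is isomorphic to
$(\Z/p)^{m_p}$.
\end{lem}
\begin{proof}
In (i), the lift $\wt b$ lies in a maximal torus of the connected reductive
group $Z_{\wt G}(\wt a)$, and this torus contains the central element
$\wt a$. In (ii), the order of $\{a,b\}$ divides both the order of $a$ and
$|\pi_1(G^{\rm der})|$. So $\{a,b\}=1$, and $Z_G(a)$ is the image of
$Z_{\wt G}(\wt a)$. By (i) and (ii), a non-toral abelian $p$-subgroup $A$
has rank $h\ge m_p$. Now (iii) follows from $\varphi(A)=|A^p|(p^h-1)$ and
the second fact above.
\end{proof}

\subsection{Passage to a torus}
Fix an embedding $G\subset GL_\nu$ and let $H\subset GL_\nu$ be the diagonal
torus. It acts on the left on $M=GL_\nu/G$, and $GL_\nu/B\to M$ is a smooth
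projective $H$-morphism. For an $H$-scheme $Y$ with an equivariant morphism
to $M$, let $f:P_Y\to Y$ be the base change of this morphism. Put
\begin{align*}
K_n(Y)&=\Ker\left(f^*:\Omega^H_*(Y;n)\to\Omega^H_*(P_Y;n)\right),\\
Q_n(Y)&=\Coker\left(f_*:\Omega^H_*(P_Y;n)\to\Omega^H_*(Y;n)\right)
\otimes\Z_{(p)}.
\end{align*}

Let $A\subset H$ be a closed subgroup. The map $(GL_\nu/B)^A\to M^A$ is a
proper morphism of smooth schemes. It is surjective on tangent spaces,
because taking $A$-invariants is exact. So its image is open and closed. It
follows that the fixed locus $Y^A$ is the disjoint union of two $H$-stable
closed subsets,
\[
Y^A=Y^A_{\rm t}\sqcup Y^A_{\nt},
\]
where a geometric point lies in $Y^A_{\nt}$ exactly when $A$ has no fixed
point in the fibre of $f$ over it. A torus acting on a non-empty projective
scheme over $\ov k$ has a fixed point. Hence
\begin{equation}\label{eqn:Borel}
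Y^A_{\nt}=Y^A\cap Y^E_{\nt}\qquad\text{if }E\subset A\text{ and }A=A^0E.
\end{equation}
Let $\delta(Y)\le\infty$ be the minimum of $\varphi(A)$ over the finite
$p$-subgroups $A\subset H$ with $Y^A_{\nt}\ne\emptyset$.

\begin{lem}\label{lem:torus}
Let $X$ be a $G$-scheme and let $Y=GL_\nu\times^GX$. Then
$\delta(Y)=\delta_p(X)$. The maps $f^*$ and $f_*$ for $Y$ are direct sums of
$\nu!$ shifted copies of the maps $\pi^*$ and $\pi_*$ for $X$, compatibly
with change of $n$.
\end{lem}
\begin{proof}
A subgroup $A\subset H$ fixes $[g,x]$ if and only if $g^{-1}Ag$ lies in the
stabilizer $G_x$. In that case it acts on the fibre of $f$ as $g^{-1}Ag$
acts on $\sB$. Every finite abelian subgroup of $GL_\nu(\ov k)$ is conjugate
to a subgroup of $H$, and all closed subgroups of $H_{\ov k}$ are defined
over $k$. This proves the first assertion.

By Proposition~\ref{prop:Basic}(iii), we have
$\Omega^H_*(Y;n)=\Omega^G_*((H\backslash GL_\nu)\times X;n)$. The variety
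$H\backslash GL_\nu$ is an iterated torsor under vector bundles over the
variety of complete flags in $k^\nu$, which is an iterated projective
bundle. So Proposition~\ref{prop:Basic}(ii) splits this group into $\nu!$
copies of $\Omega^G_*(X;n)$. The same applies to
$P_Y=GL_\nu\times^G(X\times\sB)$. The splittings are given by smooth
pull-backs and Chern classes, so they commute with $\pi^*$ and $\pi_*$.
\end{proof}

By the generic slice theorem \cite[Proposition~4.10]{Thomason}, a non-empty
reduced $H$-scheme has a non-empty invariant open subset of the form
\begin{equation}\label{eqn:slice}
U=U_0\times H/A',
\end{equation}
where $A'\subset H$ is a closed subgroup and $U_0$ is smooth and irreducible
with trivial action. By noetherian induction, every $H$-scheme has a finite
filtration by invariant closed subsets whose strata have this form.

Write $x_\chi=c_1(L_\chi)$ for $\chi\in\wh H$. By an {\sl $A$-Euler class}
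we mean a finite product of classes $x_\chi$ with $\chi|_A\ne0$. The
following is the usual concentration argument.

\begin{lem}\label{lem:conc}
Let $Y$ be an $H$-scheme with $Y^A=\emptyset$. There is an $A$-Euler class
which kills $\Omega^H_*(Y;n)$ for all $n$.
\end{lem}
\begin{proof}
For a stratum \eqref{eqn:slice} we have $A\not\subset A'$. Choose $\chi$
trivial on $A'$ but not on $A$. Then $L_\chi$ is equivariantly trivial on
the stratum, so $x_\chi$ acts by zero there. By
Proposition~\ref{prop:Basic}(i), the product of these classes over all
strata kills $\Omega^H_*(Y;n)$.
\end{proof}

\subsection{Prime ideals and subgroups}
Let $S=\oplus_d S^d$ be the graded power series ring over $\bL_{(p)}$ in
variables $x_1,\dots,x_\nu$ of degree one. Its elements are the finite sums
of homogeneous power series, with $\bL_i$ in degree $-i$. We regard the
$x_i$ as the Chern classes of a basis of $\wh H$, so that $x_\chi\in S^1$ for
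every $\chi$. Let $\Phi^nS$ be the kernel of the surjection
\[
S\to\Omega^*_H(k;n)\otimes\Z_{(p)}=(\bL_{(p)}/I_n)[x_1,\dots,x_\nu],
\]
and put $\Phi^0S=S$ and $\Phi^\infty S=0$. Then
$\Phi^aS\cdot\Phi^bS\subset\Phi^{a+b}S$ and $S^{-a}\subset\Phi^aS$. Each
$Q_n(Y)$ is an $S$-module killed by $\Phi^nS$.

Let $\fp\subset S$ be a prime ideal, not necessarily homogeneous. Formula
\eqref{eqn:unit} holds in $S$, so the characters $\chi$ with
$x_\chi\in\fp$ form a subgroup of $\wh H$. Let $A_\fp\subset H$ be the
intersection of their kernels. The class of $x_\chi$ in $S/\fp$ depends only
on $\gamma=\chi|_{A_\fp}$, and distinct $\gamma$ give distinct classes. For
each $\gamma\in\wh{A_\fp}$, we choose a lift $\chi$ and write $x_\gamma$ for
$x_\chi$. Let $\Gamma_\fp$ be the torsion subgroup of $\wh{A_\fp}$. It is a
$p$-group, because $\langle d\rangle(x_\chi)$ is a unit of $S$ when
$p\nmid d$.

\begin{lem}\label{lem:level}
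Put $\Gamma=\Gamma_\fp$. There is an element $g\in S^{-\varphi(\Gamma)}$
such that
\[
p\equiv g\prod_{\gamma\in\Gamma\setminus p\Gamma}x_\gamma\pmod\fp.
\]
\end{lem}
\begin{proof}
Let $\psi(z)$ be a homogeneous power series over $S$, where $z$ has degree
one. For $a\in S^1$, we can write $\psi(z)=\psi(a)+(z-a)\psi_1(z)$ with
$\psi_1$ homogeneous. Suppose that $a_1,\dots,a_l\in S^1$ are distinct
modulo $\fp$ and that all $\psi(a_i)$ lie in $\fp$. Divide successively by
the $z-a_i$. Since $\fp$ is prime, all the remainders lie in $\fp$. Setting
$z=0$, we get $\psi(0)\equiv g'a_1\cdots a_l$ modulo $\fp$, with $g'$
homogeneous of degree $\deg\psi-l$.

Apply this to $\psi=\langle p\rangle(z)$, and to $\psi=x_\gamma-[p](z)$ for
each non-zero $\gamma\in p\Gamma$. We obtain homogeneous congruences
\[
p\equiv g_0\prod_{\gamma'\ne0,\ p\gamma'=0}x_{\gamma'},\qquad
x_\gamma\equiv g_\gamma\prod_{p\gamma'=\gamma}x_{\gamma'}.
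\]
Substitute those of the second kind repeatedly into the first, until no
index lies in $p\Gamma$. Each element of $\Gamma\setminus p\Gamma$ then
occurs exactly once, and there are $\varphi(\Gamma)$ such elements.
\end{proof}

\begin{lem}\label{lem:support}
Let $\fp\subset S$ be a prime ideal with $p\notin\fp$, and put $A=A_\fp$.
Let $Y$ be an $H$-scheme over $M$ with $Y^A_{\nt}=\emptyset$. There is an
element $\theta\in S\setminus\fp$ which kills $Q_n(Y)$ for all $n$.
\end{lem}
\begin{proof}
For an invariant open subset $U\subset Y$, the sequence
\[
Q_n(Y-U)\to Q_n(Y)\to Q_n(U)\to0
\]
is exact. By noetherian induction, it suffices to treat $U$ as in
\eqref{eqn:slice}, and we are free to shrink $U_0$. If $A\not\subset A'$, we
take $\theta=x_\chi$ with $\chi$ trivial on $A'$ but not on $A$.

Assume that $A\subset A'$, and put $A''=A\cdot(A')^0$. By the hypothesis and
\eqref{eqn:Borel}, the map $(P_U)^{A''}\to U$ is surjective. Choose a closed
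point in its fibre over the generic point of $U_0\times\{1\}$. After
shrinking $U_0$, this gives a finite \'etale cover $U_0'\to U_0$ of some
degree $d_0$, together with a lift $U_0'\to(P_U)^{A''}$. By the generalized
degree formula, we may shrink further so that the class of the cover in
$\Omega^0(U_0)$ is $d_0$. The finite \'etale map
\[
U'=U_0'\times H/A''\to U_0\times H/A'=U
\]
factors through an equivariant morphism $U'\to P_U$, which is finite. So the
class $[U'\to U]$ lies in the image of $f_*$. This image is an ideal of
$\Omega^*_H(U;n)$, and hence $[U'\to U]$ kills $Q_n(U)$.

It remains to compute this class. Choose a basis $\chi_1,\dots,\chi_l$ of
$\wh{H/A''}$ and positive integers $d_i$ such that the $d_i\chi_i$ form a
basis of $\wh{H/A'}$. Then $H/A''\to H/A'$ is the product of the power maps
$L_{\chi_i}^\times\to L_{d_i\chi_i}^\times$. The power map
$L_\chi^\times\to L_{d\chi}^\times$ has class $\langle d\rangle(x_\chi)$.
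Indeed, its source is the smooth divisor $z^d=uw^d$ in
$\P(L_\chi\oplus k)\times L_{d\chi}^\times$, with coordinates $([z:w],u)$.
This divisor has class $\xi\cdot\langle d\rangle(\xi)$, where
$\xi=c_1(\sO(1)\otimes L_\chi)$. Now $\xi$ is the class of the section
$z=0$, and it restricts to $x_\chi$ on that section. This proves the claim.

Thus $[U'\to U]$ is the image of
$\theta=d_0\prod_i\langle d_i\rangle(x_{\chi_i})$. Each $\chi_i$ is trivial
on $A$, so $\theta\equiv d_0d_1\cdots d_l$ modulo $\fp$. As $\fp$ contains
no non-zero integer, $\theta\notin\fp$.
\end{proof}

\section{Growth of the denominators}\label{section:GROWTH}
In this section, we bound the exponent of $\Ker(r_{X,n})$ from both sides,
for a fixed scheme $X$.

\subsection{The upper bound}
\begin{prop}\label{prop:monic}
Let $Y$ be an $H$-scheme over $M$ and put $\delta=\delta(Y)$. There are
$z_1,\dots,z_\kappa\in\Phi^\delta S$ such that $\prod_i(p-z_i)$ kills
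$Q_n(Y)$ for all $n$. Consequently, $Q_n(Y)$ is killed by
$p^{\kappa+\lceil n/\delta\rceil}$.
\end{prop}
\begin{proof}
Let $\fa\subset S$ be the ideal of elements which kill all $Q_n(Y)$. Let
$\Sigma$ be the multiplicative set generated by $p+\Phi^\delta S$. Suppose
that $\fa\cap\Sigma=\emptyset$, and choose a prime ideal $\fp\supset\fa$
disjoint from $\Sigma$. Then $p\notin\fp$. By Lemma~\ref{lem:support}, the
group $A=A_\fp$ satisfies $Y^A_{\nt}\ne\emptyset$.

Write $A=A^0\times E$, with $E$ dual to $\Gamma_\fp$. By \eqref{eqn:Borel}
we have $Y^E_{\nt}\ne\emptyset$, so $\varphi(\Gamma_\fp)\ge\delta$.
Lemma~\ref{lem:level} now gives $p\in\fp+\Phi^\delta S$, which contradicts
$\fp\cap\Sigma=\emptyset$. This proves the first assertion, and also the
second if $\delta=\infty$.

If $\delta$ is finite, expand the product. By induction on $j\ge\kappa$, we
get
\[
p^j\in\fa+\sum_{0\le i<\kappa}p^i\,\Phi^{(j-i)\delta}S.
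\]
For $j=\kappa+\lceil n/\delta\rceil$, the right side lies in $\fa+\Phi^nS$.
\end{proof}

\begin{cor}\label{cor:upper}
For every $G$-scheme $X$, there is an integer $\kappa$ such that
$\Ker(r_{X,n})\otimes\Z_{(p)}$ is killed by
$p^{\kappa+\lceil n/\delta_p(X)\rceil}$ for all $n$.
\end{cor}
\begin{proof}
Choose an equivariant immersion $X\inj\P(V)$. Then $Y=GL_\nu\times^GX$ is a
subscheme of the smooth scheme $Y_1=GL_\nu\times^G\P(V)$. Every fixed locus
$Y_1^A$ is a union of strata of one finite stratification by sets
\eqref{eqn:slice}. Moreover, $(Y_1)^A_{\nt}$ is a union of connected
components of $Y_1^A$. So only finitely many closed subsets occur as
$(Y_1)^A_{\nt}$.

Remove from $Y_1$ those for which $A$ is a finite $p$-group with
$\varphi(A)<\delta(Y)$. They do not meet $Y$. We are left with a smooth
$H$-scheme $Y'\supset Y$ with $\delta(Y')=\delta(Y)=\delta_p(X)$. By
Proposition~\ref{prop:monic} for $Y'$, we have
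$p^{\kappa+\lceil n/\delta_p(X)\rceil}=f_*(a)$ for some
$a\in\Omega^*_H(P_{Y'};n)\otimes\Z_{(p)}$. By
Proposition~\ref{prop:Basic}(iv), this integer kills
$K_n(Y)\otimes\Z_{(p)}$. We conclude by Lemma~\ref{lem:torus}.
\end{proof}

\subsection{The lower bound}
We detect classes by evaluating them at torsion points of a formal group.
Let $v_p$ be the valuation of $\ov\Q_p$ with $v_p(p)=1$.

\begin{lem}\label{lem:LT}
Let $\Gamma\ne0$ be a finite abelian $p$-group. There are a finite extension
of $\Q_p$ with ring of integers $O$ and maximal ideal $\fm$, a formal group
law $F$ over $O$, and an injective homomorphism $\iota:\Gamma\to F(\fm)$,
such that $v_p(\iota(\gamma))\ge1/\varphi(\Gamma)$ for all $\gamma$. If
$p\Gamma=0$, equality holds for all $\gamma\ne0$.
\end{lem}
\begin{proof}
Let $\Gamma$ have rank $h$ and exponent $p^a$, and put $q=p^h$. Let $F_0$ be
the Lubin--Tate law \cite{LT} with $[p](z)=pz+z^q$ over the integers of the
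unramified extension of $\Q_p$ of degree $h$. Its $p^a$-torsion is
isomorphic to $(\Z/p^a)^h$, and a point of order $p^i$ has valuation
$1/(q^{i-1}(q-1))$. Take $O$ large enough to contain these points.

Choose a surjection $F_0[p^a]\to\Gamma$ with kernel $C$. By Lubin's theorem
\cite[Theorem~1.4]{Lubin}, the series $\prod_{c\in C}F_0(z,c)$ is a
homomorphism from $F_0$ to a formal group law $F$ over $O$. Its kernel is
$C$, so it induces an injection $\iota:\Gamma\to F(\fm)$. Each
$\iota(\gamma)$ is a product of $|C|=q^a/|\Gamma|$ elements of $F_0[p^a]$.
Hence
\[
v_p(\iota(\gamma))\ge\frac{q^a}{|\Gamma|\,q^{a-1}(q-1)}
=\frac1{\varphi(\Gamma)}.
\]
If $a=1$, then $C=0$ and all non-zero points have valuation $1/(q-1)$.
\end{proof}

\begin{prop}\label{prop:lower}
Let $X$ be a $G$-scheme and let $A\subset G(\ov k)$ be a non-toral finite
abelian $p$-subgroup which fixes a point of $X(\ov k)$. There are a constant
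$c$ and finitely many elements in the kernel of the integral map
\eqref{eqn:res} with the following property. If an integer $d\ne0$ kills
their images in $\Omega^G_*(X;n)$, then
\[
v_p(d)\ge n/\varphi(A)-c.
\]
If $A$ is elementary abelian, one can take $c=0$.
\end{prop}
\begin{proof}
Let $Y\subset Y_1$ be as in the proof of Corollary~\ref{cor:upper}. After
conjugating in $GL_\nu$, we regard $A$ as a subgroup of $H$ with
$Y^A_{\nt}\ne\emptyset$. By Lemma~\ref{lem:torus}, it suffices to find one
compatible system of classes $y_n\in K_n(Y)$, of a fixed degree, whose
annihilators satisfy the stated bound.

Let $Z$ be an irreducible component of $Y^A_{\nt}$, with its reduced
structure. It is $H$-stable. Choose an equivariant projective resolution
$\wt Z\to Z$ which is an isomorphism over the smooth locus ({\sl cf.}
\cite[Chapter~3]{Kollar}). Since $(P_Z)^A=\emptyset$, Lemma~\ref{lem:conc}
gives an $A$-Euler class $e$ which kills all $\Omega^H_*(P_Z;n)$. Therefore
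\[
y_n=e\cdot[\wt Z\to Y]\in K_n(Y).
\]

Let $Y_2$ be the connected component of the smooth scheme $Y_1^A$ which
contains $Z$. The normal bundle $\sN$ of $i:Y_2\inj Y_1$ has no trivial
$A$-weight. Consider the refined Gysin map
\[
i^!:\Omega^H_*(Y;n)\to\Omega^H_*(Y\cap Y_2;n).
\]
It commutes with Chern classes and projective push-forward, and it satisfies
the excess intersection formula \cite[\S6.6]{LM}. As $\wt Z$ maps into
$Y_2$, the class $i^!y_n$ is the push-forward of $e\cdot c_{\rm top}(\sN)$
from $\wt Z$.

Now $Z$ is an irreducible component of $Y\cap Y_2$. So it has a non-empty
smooth invariant open subset $Z^\circ$ which is open in
$(Y\cap Y_2)_{\rm red}$. The restriction of $i^!y_n$ to $Z^\circ$ is
$e\cdot c_{\rm top}(\sN)$. Choose a closed point of $Z^\circ$, with residue
field $k'$, and pull back along its orbit map $(H/A)_{k'}\to Z^\circ$. The
bundle $\sN$ becomes a sum of lines $L_\chi$ with $\chi|_A\ne0$. So $y_n$ is
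sent to an $A$-Euler class $e'$ which does not depend on $n$. Let $b$ be its
degree.

If $\psi_1,\dots,\psi_\nu$ is a basis of $\wh{H/A}$, then
$H/A=\prod_jL_{\psi_j}^\times$. Proposition~\ref{prop:Basic}(ii) gives
\[
\Omega^*_H\left((H/A)_{k'};n\right)\otimes\Z_{(p)}
=S/\left(\Phi^nS+(x_{\psi_1},\dots,x_{\psi_\nu})\right).
\]
Hence $dy_n=0$ implies that
\begin{equation}\label{eqn:order}
de'\in(\Phi^nS\cap S^b)+(x_{\psi_1},\dots,x_{\psi_\nu}).
\end{equation}

Apply Lemma~\ref{lem:LT} to $\Gamma=\wh A$. The law $F$ defines a map
$\bL_{(p)}\to O$. Evaluation of power series extends it to a homomorphism
$\phi:S\to O$ with $\phi(x_\chi)=\iota(\chi|_A)$ for all $\chi$. Thus
$\phi(x_{\psi_j})=0$ and $\phi(e')\ne0$. An element of $\Phi^nS\cap S^b$
involves only monomials of degree at least $n+b$ in $x_1,\dots,x_\nu$. So
\eqref{eqn:order} yields
\[
v_p(d)+v_p(\phi(e'))\ge(n+b)/\varphi(A).
\]
We take $c=v_p(\phi(e'))-b/\varphi(A)$. If $A$ is elementary abelian, each
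of the $b$ factors of $\phi(e')$ has valuation $1/\varphi(A)$, so $c=0$.
\end{proof}

\section{Computation of the higher torsion indices}\label{section:EXACT}
The previous section determines $v_p(t_n(G))$ up to a bounded error, and the
lower bound has no error at all. In this section, we show that the constant
$\kappa$ in the upper bound can be dropped for large $n$.

\medskip
\noindent
{\bf Notation.} We assume that $p\mid t_G$, and we put $m=m_p$ and
$\delta=p^m-1$. All cobordism groups in this section are tensored with
$\Z_{(p)}$. Let $k'=k(\mu_p)$ and let $Y=M_{k'}=GL_\nu\times^G\Spec k'$,
regarded as a smooth $H$-scheme over $k$. By Lemmas~\ref{lem:comm}
and~\ref{lem:torus}, we have $\delta(Y)=\delta$.

\subsection{Line bundles on the non-toral fixed loci}
\begin{lem}\label{lem:lines}
Let $E\subset H$ be isomorphic to $\mu_p^m$. There is a homomorphism
$\wh E\to\Pic^H(Y^E_{\nt})$, $\gamma\mapsto\mathcal L_\gamma$, such that $E$
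acts on the fibres of $\mathcal L_\gamma$ by $\gamma$.
\end{lem}
\begin{proof}
We may treat each connected component $Z$ of the smooth scheme $Y^E_{\nt}$
separately. We work over $k'$, where $E$ is a constant group. The action on
the fibres defines a map of $\F_p$-vector spaces $\Pic^H(Z)[p]\to\wh E$, and
we need to show that it is surjective. So we fix $a_1\in E$ with $a_1\ne1$
and look for an equivariant line bundle $\mathcal L$, with
$\mathcal L^{\otimes p}$ trivial, on which $a_1$ acts non-trivially. Extend
$a_1$ to a basis $a_1,\dots,a_m$ of $E$.

Let $Z_1\subset GL_\nu$ be the inverse image of $Z$. It is a right
$G$-torsor over $Z$, and it is smooth and connected. For $g\in Z_1$ and
$a\in E$, put $a^g=g^{-1}ag\in G$. This element does not change if $g$ is
multiplied on the left by an element of $H$. The subgroup $E^g$ is non-toral
for every $g\in Z_1(\ov k)$.

If $m=2$, put $G'=G$ and $Z_2=Z_1$. Suppose that $m=3$. The elements of order
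$p$ in $G(\ov k)$ form finitely many conjugacy classes. Each of them is
closed and meets $T[p]\subset T(k')$. So the map $g\mapsto a_3^g$ takes
$Z_1$ into the class of a single element $b\in T(k')$. The group $G'=Z_G(b)$
is connected by Lemma~\ref{lem:comm}(ii), and it is reductive with split
maximal torus $T$. Put $Z_2=\{g\in Z_1\mid a_3^g=b\}$.

In both cases, $Z_2\to Z$ is an $H$-equivariant $G'$-torsor, and
$E^g\subset G'$ for $g\in Z_2$. Let $C$ be the kernel of $\wt{G'}\to G'$. It
lies in a split torus, so all its characters are defined over $k'$. Fix
$g_0\in Z_2(\ov k)$. The commutator $\{a_1^{g_0},a_2^{g_0}\}\in C$, formed
in $\wt{G'}$, is non-trivial. Otherwise, Lemma~\ref{lem:comm}(i) would put
these two elements in a maximal torus of $G'$. When $m=3$, this torus also
contains the central element $b$. So $E^{g_0}$ would be toral. Choose a
character $\chi$ of $C$ which is non-trivial on this commutator.

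Consider the $C$-torsor
\[
Z_3=\{(g,\wt a)\in Z_2\times\wt{G'}\mid\wt a\text{ lifts }a_2^g\}\to Z_2.
\]
It is equivariant for the action of $H$ on $g$, and for the action
$(g,\wt a)g'=(gg',g'^{-1}\wt ag')$ of $G'$. So it descends to an
$H$-equivariant $C$-torsor over $Z$. Let $\mathcal L$ be the line bundle
associated with this torsor and $\chi$.

The point $(a_1g_0,\wt a)=(g_0a_1^{g_0},\wt a)$ is $G'$-equivalent to
$(g_0,\{a_1^{g_0},a_2^{g_0}\}\wt a)$. Hence $a_1$ acts non-trivially on
$\mathcal L$. On the other hand, $\wt a^{\,p}$ lies in $C$. The function
$\chi(\wt a^{\,p})$ on $Z_3$ is invertible and invariant under $H\times G'$,
and it transforms under $C$ by the $p$-th power of $\chi$. It therefore
trivializes $\mathcal L^{\otimes p}$ equivariantly.
\end{proof}

\begin{lem}\label{lem:epsilon}
With $E$ as above, put $\Lambda_n=\Omega^*_H(Y^E_{\nt};n)$ and
$\ell_\gamma=c_1(\mathcal L_\gamma)$. Let
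$\epsilon=\prod_{\gamma\ne\gamma'}\ell_{\gamma-\gamma'}$, where the product
is over the ordered pairs of distinct elements of $\wh E$. Then
\begin{enumerate}
\item[(i)] $p\epsilon\in\epsilon I_\delta\Lambda_n$ for all $n$;
\item[(ii)] there is an $E$-Euler class which lies in $\epsilon\Lambda_n$
for all $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Over $\Lambda_n$, the series $\langle p\rangle(z)$ is a polynomial. Divide
it by the monic polynomial $\Pi(z)=\prod_{\gamma\ne0}(z-\ell_\gamma)$ of
degree $\delta$:
\[
\langle p\rangle(z)=g(z)\Pi(z)+\varrho(z),\qquad\deg\varrho<\delta.
\]
Modulo $I_\delta$, the left side has degree less than $\delta$. So the
coefficients of $g$ lie in $I_\delta\Lambda_n$. Since
$\mathcal L_\gamma^{\otimes p}$ is trivial, we have
$\ell_\gamma\varrho(\ell_\gamma)=[p](\ell_\gamma)=0$ for all $\gamma\ne0$.
These are $\delta$ linear equations in the $\delta$ coefficients of
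$\varrho$. Their determinant is $\prod_{\gamma\neq0}\ell_\gamma$ times a
Vandermonde determinant, and it divides $\epsilon$ by \eqref{eqn:unit}.
Hence $\epsilon\varrho=0$. Setting $z=0$ proves (i).

For $\gamma\ne0$, the group $E$ has no fixed points on
$\mathcal L_\gamma^\times$, and
$\Omega^*_H(\mathcal L_\gamma^\times;n)=\Lambda_n/(\ell_\gamma)$. By
Lemma~\ref{lem:conc}, some $E$-Euler class lies in $\ell_\gamma\Lambda_n$
for all $n$. A product of such classes gives (ii).
\end{proof}

\subsection{The Rees ring}
Each $R_n=Q_n(Y)$ is a ring, and $R_n=R_{n'}/I_nR_{n'}$ for $n'\ge n$. Put
$R=\varprojlim_nR_n$, which is an $S$-algebra. Let
$\Phi^nR=\Ker(R\to R_n)$ for $n\ge1$, and $\Phi^nR=R$ for $n\le0$. This
filtration is multiplicative, and $\Phi^nS$ maps into $\Phi^nR$. We consider
the Rees ring and the element
\[
\sR=\bigoplus_{n\in\Z}\Phi^nR\cdot s^{-n}\subset R[s,s^{-1}],\qquad
u=ps^{-\delta}\in R[s,s^{-1}].
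\]
Observe that $u^j\in\sR$ if and only if $p^j=0$ in $R_{j\delta}$.

\begin{prop}\label{prop:Rees}
One has $u^j\in\sR$ for all large $j$.
\end{prop}
\begin{proof}
Put $\sR'=\sR[u]$ and let $\fc=\{c\in\sR'\mid c\sR'\subset\sR\}$ be the
conductor. It is an ideal of $\sR'$ contained in $\sR$, so it suffices to
show that it contains a power of $u$.

Proposition~\ref{prop:monic} gives a monic equation
$\prod_{i=1}^\kappa(u-z_is^{-\delta})=0$ over $\sR$. So $\sR'$ is spanned
over $\sR$ by the $u^i$ with $i<\kappa$, and $s^{\kappa\delta}\in\fc$.
Suppose that $\fc$ contains no power of $u$. Then there is a prime ideal
$\fq\supset\fc$ of $\sR'$ with $u\notin\fq$, and it contains $s$. Choose a
minimal prime ideal $\fq_0\subset\fq$ of $\sR'$. As $s$ is not a
zero-divisor, $s\notin\fq_0$. Hence $p=us^\delta\notin\fq_0$. Let
$\fp\subset\fp'$ be the inverse images of $\fq_0\subset\fq$ in $S$, and put
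$A=A_\fp$ and $\Gamma=\Gamma_\fp$.

\smallskip
{\sl Step 1. There is a subgroup $E\cong\mu_p^m$ with $A=A^0E$, such that no
$E$-Euler class lies in $\fq$.}

An element of $S$ which kills all $R_n$ maps to zero in $R$, so it lies in
$\fp$. By Lemma~\ref{lem:support}, we have $Y^A_{\nt}\ne\emptyset$. By
\eqref{eqn:Borel}, the dual of $\Gamma$ is then isomorphic to a non-toral
subgroup of $G(\ov k)$. So $\varphi=\varphi(\Gamma)$ is at least $\delta$.
Take $g$ as in Lemma~\ref{lem:level}, so that $gs^{-\varphi}\in\sR$.
Cancelling $s^\delta$ in the domain $\sR'/\fq_0$, we obtain
\[
u\equiv s^{\varphi-\delta}\cdot(gs^{-\varphi})
\prod_{\gamma\in\Gamma\setminus p\Gamma}x_\gamma\pmod{\fq_0}.
\]
Since $s\in\fq$ and $u\notin\fq$, we must have $\varphi=\delta$. So
$\Gamma\cong(\Z/p)^m$ by Lemma~\ref{lem:comm}(iii). The same congruence
shows that $x_\gamma\notin\fq$ for all non-zero $\gamma\in\Gamma$.

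Now consider $A'=A_{\fp'}\subset A$. The ideal $\fq$ contains $p=us^\delta$
and $\Phi^1R\subset s\sR$. Since $x_{p\chi}\in pS+\Phi^1S$ for every $\chi$,
the group $A'$ is killed by $p$. We have just seen that
$\Gamma\to\wh{A'}$ is injective, which means that $A'\to A/A^0$ is
surjective. So some subgroup $E\subset A'$ maps isomorphically onto $A/A^0$.
If $\chi|_E\ne0$, then $\chi|_{A'}\ne0$, and hence $x_\chi\notin\fq$. This
completes Step~1.

\smallskip
{\sl Step 2. Some $E$-Euler class lies in $\fq$.}

Let $J_n$ and $J'_n$ be the images in $R_n$ of $\epsilon\Lambda_n$ and of
$\Omega^*_H(Y^E_{\rm t};n)$ under push-forward. They are ideals by the
projection formula. We have $J_nJ'_n=0$, because $Y^E_{\nt}$ and
$Y^E_{\rm t}$ are disjoint.

By Lemma~\ref{lem:conc} for $Y-Y^E$ and localization, there is an $E$-Euler
class whose image in $\Omega^*_H(Y;n)$ comes from $Y^E$ for all $n$.
Multiply it by the class of Lemma~\ref{lem:epsilon}(ii). We get an $E$-Euler
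class $e$ such that for every $n$,
\[
e=c_n+c'_n\ \text{ in }R_n,\qquad\text{with }c_n\in J_n,\ c'_n\in J'_n.
\]
The element $c_n$ is determined up to $J_n\cap J'_n$, and this ideal is
killed by $e\in J_n+J'_n$. So $ec_n$ is independent of all choices. The
elements $ec_n$ are therefore compatible as $n$ varies, and they define an
element $c\in R$.

By Lemma~\ref{lem:epsilon}(i), we have $pJ_n\subset I_\delta J_n$. Hence
$p^jJ_n\subset I_{j\delta}R_n$, and $p^jc\in\Phi^{j\delta}R$ for all
$j\ge0$. In other words, $u^jc\in\sR$ for all $j$. Thus $c\in\fc\subset\fq$.

On the other hand, $J'_n$ is a quotient of $Q_n(Y^E_{\rm t})$, and
$(Y^E_{\rm t})^A_{\nt}=\emptyset$ by \eqref{eqn:Borel}. So
Lemma~\ref{lem:support} gives $\theta\in S\setminus\fp$ which kills every
$J'_n$. The image of $e^2-c$ in $R_n$ is $ec'_n\in J'_n$. Hence
$\theta(e^2-c)=0$ in $R$. Since $\theta\notin\fq_0$, we get
$e^2-c\in\fq_0\subset\fq$, and so $e\in\fq$.

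\smallskip
The two steps contradict each other, and the proposition follows.
\end{proof}

\begin{cor}\label{cor:exact}
One has $v_p(t_n(G))\le\lceil n/(p^{m_p}-1)\rceil$ for all large $n$.
\end{cor}
\begin{proof}
Put $j=\lceil n/\delta\rceil$. For large $n$, Proposition~\ref{prop:Rees}
shows that $p^j$ kills $R_{j\delta}$, and hence its quotient $R_n$. By
Lemma~\ref{lem:torus}, the class $p^j[\Spec k']$ lies in the image of
$\pi_*$ for the $G$-scheme $\Spec k'$. Push it forward to $\Spec k$. We find
that $p^j[k':k]$ lies in the image of
$\pi_*:\Omega^N_G(\sB;n)\to\Omega^0_G(k;n)$, with coefficients in
$\Z_{(p)}$. The degree $[k':k]$ is prime to $p$.
\end{proof}

\section{Reduction to tori with integer coefficients}\label{section:MAIN}
We now combine the above results. Recall that $G$ is a connected reductive
group with a split maximal torus $T$, and that the non-reductive case
reduces to this one by \eqref{eqn:unip}. Put
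\[
D_n(G)=\prod_{p\mid t_G}p^{\lceil n/(p^{m_p}-1)\rceil}.
\]

\begin{thm}\label{thm:Main}
{\rm (i)} For every $n\ge1$, the least positive integer which kills
$\Ker(r_{X,n})$ for all $G$-schemes $X$ is $t_n(G)$. It is a multiple of
$D_n(G)$.

{\rm (ii)} For all large $n$, one has $t_n(G)=D_n(G)$, and this is already
the exponent of $\Ker(r_{X,n})$ for $X=\Spec k$.

{\rm (iii)} If $W\ne1$, then for all large $n$, the least positive integer
which kills the kernel and the cokernel of $r_{X,n}$ for all $G$-schemes $X$
is $\lcm(2,D_n(G))$.
\end{thm}
\begin{proof}
The first assertion of (i) follows from Propositions~\ref{prop:Kill}
and~\ref{prop:Sharp}. For each $p\mid t_G$, apply
Proposition~\ref{prop:lower} to $X=\Spec k$ and a non-toral subgroup
$(\Z/p)^{m_p}$. It shows that $D_n(G)$ divides the exponent of
$\Ker(r_{\Spec k,n})$, which in turn divides $t_n(G)$. This proves (i). By
\eqref{eqn:div} and Corollary~\ref{cor:exact}, the integer $t_n(G)$ divides
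$D_n(G)$ for large $n$. This proves (ii).

The integer in (iii) is a multiple of $\lcm(2,D_n(G))$ by (i) and
Proposition~\ref{prop:Sharp}(ii). For large $n$, the cokernel is killed by
$\gcd(2D_n(G),|W|)$, by (ii) and Proposition~\ref{prop:Kill}. If $t_G$ is
odd, this divides $2D_n(G)=\lcm(2,D_n(G))$. If $t_G$ is even, it divides
$D_n(G)$ as soon as $v_2(D_n(G))\ge v_2(|W|)$.
\end{proof}

\begin{thm}\label{thm:Growth}
Let $X$ be a $G$-scheme and let $p$ be a prime. Let $e_n(X)$ be the exponent
of $\Ker(r_{X,n})$. Then the difference
\[
v_p(e_n(X))-\frac n{\delta_p(X)}
\]
is bounded independently of $n$.
\end{thm}
\begin{proof}
It is bounded above by Corollary~\ref{cor:upper}. If $\delta_p(X)=\infty$,
it is non-negative. Otherwise, it is bounded below by
Proposition~\ref{prop:lower}, applied to a subgroup $A$ with
$\varphi(A)=\delta_p(X)$.
\end{proof}

For a subring $\Lambda\subset\Q$, put
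$\Omega^G_i(X)_\Lambda=\varprojlim_n\left(\Omega^G_i(X;n)\otimes\Lambda\right)$.
The case $\Lambda=\Q$ of the next result is \cite[Theorem~8.7]{Krishna}.

\begin{cor}\label{cor:coeff}
The map $\Omega^G_*(X)_\Lambda\to\left(\Omega^T_*(X)_\Lambda\right)^W$ is
injective for all $X$ if and only if $t_G$ is invertible in $\Lambda$. If
$W\ne1$, it is bijective for all $X$ if and only if $2t_G$ is invertible
in $\Lambda$.
\end{cor}
\begin{proof}
Taking $W$-invariants commutes with $-\otimes\Lambda$ and with inverse
limits. So the conditions are sufficient by Proposition~\ref{prop:Kill} and
\eqref{eqn:div}. If a prime $p\mid t_G$ is not invertible in $\Lambda$, then
$\Lambda\subset\Z_{(p)}$. In that case, Proposition~\ref{prop:lower} gives a
non-zero element of the kernel for $X=\Spec k$. If $2$ is not invertible in
$\Lambda$, the map is not surjective for the scheme of
Proposition~\ref{prop:Sharp}(ii).
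\end{proof}

One can also ask what happens if the rational coefficients are introduced
after the inverse limit.

\begin{cor}\label{cor:limit}
If $\delta_p(X)=\infty$ for all $p$, then the kernel and the cokernel of the
integral map \eqref{eqn:res} have finite exponent. Otherwise, its kernel
contains an element of infinite order.
\end{cor}
\begin{proof}
The cokernel is always killed by $|W|$. In the first case, the integers
$e_n(X)$ are bounded by Theorem~\ref{thm:Growth}, since their prime factors
divide $t_G$. Their least common multiple kills the kernel of
\eqref{eqn:res}. In the second case, no non-zero integer kills all of the
finitely many elements of Proposition~\ref{prop:lower}.
\end{proof}

\begin{exms}
For $GL_r$, $SL_r$ and $Sp_{2r}$, one has $t_n(G)=1$ for all $n$. The list
of torsion primes in \cite{Steinberg} gives the following values of $D_n(G)$
for split groups.
\[
\renewcommand{\arraystretch}{1.3}
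\begin{array}{l|l}
G&D_n(G)\\ \hline
PGL_r&\prod_{p\mid r}p^{\lceil n/(p^2-1)\rceil}\\
SO_r\ (r\ge3)&2^{\lceil n/3\rceil}\\
Spin_r\ (r\ge7),\ G_2&2^{\lceil n/7\rceil}\\
F_4,\ E_6^{\rm sc},\ E_7^{\rm sc}&2^{\lceil n/7\rceil}\,3^{\lceil n/26\rceil}\\
E_6^{\rm ad}&2^{\lceil n/7\rceil}\,3^{\lceil n/8\rceil}\\
E_7^{\rm ad}&2^{\lceil n/3\rceil}\,3^{\lceil n/26\rceil}\\
E_8&2^{\lceil n/7\rceil}\,3^{\lceil n/26\rceil}\,5^{\lceil n/124\rceil}
\end{array}
\]

Elementary abelian subgroups do not suffice in Theorem~\ref{thm:Growth}. Let
$G=PGL_{p^2}$, and let $A=\mu_{p^2}\times\Z/p$ be generated by the matrices
${\rm diag}(1,\zeta,\zeta^2,\dots)$ with $\zeta\in\mu_{p^2}$ and by the
cyclic shift of the coordinates through $p$ places. The commutator pairing
on $A(\ov k)$ is non-trivial, and it factors through the quotient
$(\Z/p)^2$. So $A$ is non-toral, while all its proper subgroups are toral.
Hence $v_p(e_n(G/A))=n/(p^3-p)+O(1)$.
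\end{exms}

\begin{remk}\label{remk:small}
The restriction to large $n$ in Theorem~\ref{thm:Main}(ii) is necessary. For
instance, $t_1(E_8)=2880$ by a theorem of Totaro \cite{TotaroE8}, while
$D_1(E_8)=30$. By \eqref{eqn:div} and Theorem~\ref{thm:Main}(i), the integer
$\lcm(t_G,D_n(G))$ divides $t_n(G)$ for every $n$. The two are equal for
$n=1$ and for all large $n$. We do not know whether they are equal in
between, and the proof of Proposition~\ref{prop:Rees} gives no explicit
bound for the exceptional range.
\end{remk}

\end{document}
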